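\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Polymatroids Have Unimodal $f^*$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $f^*$-vector of a lattice polytope lists the coefficients of its Ehrhart polynomial in the basis $\binom{n-1}{k}$, and it counts the faces of any unimodular triangulation. We prove that the $f^*$-vector of every integer polymatroid, and hence of every matroid independence polytope, is unimodal. More generally, this holds for each $d$-dimensional lattice generalized permutohedron that contains a translate of the standard simplex scaled by $\sqrt{14/d}$. Examples are nestohedra and the base polytopes of almost all matroids. The proof combines a variance inequality for Lorentzian polynomials with a linear identity among intersection numbers on the permutohedral variety. We also show that $14$ is the smallest dimension of a lattice polytope with nonunimodal $f^*$-vector, which answers a question of Beck, Deligeorgaki, Hlavacek and Valencia-Porras.
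\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a lattice polytope of dimension $d$. Its \emph{Ehrhart polynomial} $\ehr_P(n)$ gives the number of lattice points of $nP$. We will use three expansions of it:
\begin{equation}\label{eq:bases}
 \ehr_P(n)\ =\ \sum_{k=0}^d h^*_k\binom{n+d-k}{d}
 \ =\ \sum_{k=0}^d f^*_k\binom{n-1}{k}
 \ =\ \sum_{k=0}^d F_k\binom nk .
\end{equation}
The first defines the \emph{$h^*$-vector}, which is nonnegative by a theorem of Stanley~\cite{stanley} and has $h_0^*=1$. The second defines Breuer's \emph{$f^*$-vector}~\cite{breuer}. Every unimodular triangulation of $P$ has exactly $f_k^*$ faces of dimension $k$. The third expansion is auxiliary. With $F_{d+1}:=0$, the identities of Pascal and Vandermonde give
\begin{equation}\label{eq:F}
 f^*_k\ =\ F_k+F_{k+1},\qquad F_k\ =\ \sum_{j=0}^k\binom{d-j}{d-k}h_j^*\ >\ 0\qquad(0\le k\le d).
\end{equation}

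Beck, Deligeorgaki, Hlavacek and Valencia-Porras~\cite{bdhv} asked to what extent $f^*$-vectors are \emph{unimodal}, that is, weakly increasing and then weakly decreasing. They proved that $f_k^*$ increases up to $k=\lfloor d/2\rfloor$ and decreases from $k=\lfloor 3d/4\rfloor$ on. They obtained unimodality when $d\le13$, and when the degree $s$ of the $h^*$-polynomial satisfies $2s^2-2s-2\le d$. They also found a counterexample in dimension $15$. Here we control the remaining quarter of the vector, in every dimension and for every degree, for one of the central families of lattice polytopes.

Write $x(S):=\sum_{i\in S}x_i$. All set functions $\rho$ below are integer valued and submodular, with $\rho(\emptyset)=0$. If $\rho$ is nondecreasing on the subsets of $\{1,\dots,d\}$, then
\[
 \{x\in\R_{\ge0}^d:\ x(S)\le\rho(S)\text{ for all }S\}
\]
is an \emph{integer polymatroid}. When $\rho$ is the rank function of a matroid, this is the \emph{independence polytope} of the matroid. Our main result is the following.

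\begin{theorem}\label{thm:polymatroid}
Every integer polymatroid has a unimodal $f^*$-vector.
\end{theorem}

\begin{example}
The independence polytope of the uniform matroid $U_{2,3}$ is the unit cube with one corner cut off. It has $h^*=(1,3,1,0)$, $F=(1,6,10,5)$ and $f^*=(7,16,15,5)$.
\end{example}

Theorem~\ref{thm:polymatroid} is a case of a statement about \emph{lattice generalized permutohedra}~\cite{postnikov}. These are the polytopes
\[
 P(\rho)\ :=\ \{x\in\R^E:\ x(S)\le\rho(S)\text{ for all }S\subseteq E,\ \ x(E)=\rho(E)\}.
\]
We take $E=\{0,1,\dots,d\}$ and put $\Delta:=\conv\{e_i:i\in E\}$.

\begin{theorem}\label{thm:gp}
Let $P\subset\R^E$ be a lattice generalized permutohedron that contains a translate of $\varepsilon\Delta$ or of $-\varepsilon\Delta$, where $\varepsilon\ge\min\{1,\sqrt{14/d}\,\}$. Then the $f^*$-vector of $P$ is unimodal.
\end{theorem}

The translation vector need not be integral. The hypothesis holds whenever $\Delta$ is a Minkowski summand of $P$. So it holds for the permutohedron, the associahedron, and the nestohedron of every connected building set~\cite{postnikov}. It also holds for many \emph{matroid base polytopes}, the polytopes $P(\rho)$ with $\rho$ a matroid rank function.

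\begin{corollary}\label{cor:matroids}
The base polytope has a unimodal $f^*$-vector for
\begin{enumerate}[{\rm (a)}]
\item a proportion of the matroids on $d+1$ elements that tends to $1$ as $d\to\infty$;
\item the cycle matroid of every simple $3$-connected graph with more than $350$ edges;
\item every connected matroid on $d+1$ elements of rank or corank at most $\sqrt{d/14}$.
\end{enumerate}
\end{corollary}

Backman and Liu~\cite{backmanliu} showed that lattice generalized permutohedra have unimodular triangulations, so these are also results about face numbers of triangulations.

The usual way to prove that an $f^*$-vector is unimodal is to show that the $h^*$-vector is log-concave and positive up to its degree (see~\cite{dawson}). This works, for example, for zonotopes~\cite{bjm}. For matroids such information is hard to obtain. De Loera, Haws and K\"oppe~\cite{dhk} conjectured that base polytopes have unimodal $h^*$-vectors, and even the hypersimplex is the subject of very recent work~\cite{hypersimplex}. A good triangulation is not enough: Ferroni~\cite{ferroni} constructed smooth polytopes with regular unimodular flag triangulations and nonunimodal $h^*$-vectors. Eur and Larson~\cite{eurlarson} proved a Lorentzian property for Snapper polynomials of matroids, but it concerns the line bundles attached to coordinate simplices rather than the dilates of a given polytope.

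The only fact about $h^*$-vectors that we need for $d\ge14$ is nonnegativity. We show directly that $(F_k)$ is strictly log-concave from its first descent on.

\begin{theorem}\label{thm:step}
Let $d\ge14$ and let $P$ be as in Theorem~\ref{thm:gp}. If $\frac d2\le k\le d-2$ and $F_{k+1}\le F_k$, then $F_kF_{k+2}<F_{k+1}^2$.
\end{theorem}

The proof starts from the tautological classes of Berget, Eur, Spink and Tseng~\cite{best}, which express $F_k$ as a weighted count of compositions with $k$ positive parts and one further part. We add two ingredients. Lemma~\ref{lem:identity} is a linear identity that ties $F_{k+1}/F_k$ to the expected number of parts equal to $1$. Lemma~\ref{lem:variance} bounds the variance of that number, and it is valid for all Lorentzian polynomials.

Finally, we settle the one dimension that was left undecided in~\cite{bdhv}.

\begin{theorem}\label{thm:14}
There is a $14$-dimensional lattice simplex whose $f^*$-vector is not unimodal. Thus all lattice polytopes of dimension $d$ have unimodal $f^*$-vectors if and only if $d\le13$.
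\end{theorem}

\section{Proofs}

We first give the short arguments, which leave Theorem~\ref{thm:step} as the main task.

\begin{proof}[Proof of Theorem~\ref{thm:14}]
Take $\conv\{0,e_1,\dots,e_{13},p\}\subset\R^{14}$ with
\[
 p\ =\ (\underbrace{-1,\dots,-1}_{7},\underbrace{1,\dots,1}_{6},101).
\]
The entry $h_j^*$ counts the lattice points of height $j$ in the half-open parallelepiped spanned by the vertices lifted to height $1$. The nonzero such points are indexed by $q=1,\dots,100$. The coefficients of $p,e_1,\dots,e_7$ equal $q/101$, those of $e_8,\dots,e_{13}$ equal $1-q/101$, and the coefficient of $0$ makes the height an integer. The height is therefore $\lceil 6+2q/101\rceil$, and the $h^*$-polynomial is $1+50z^7+50z^8$. By \eqref{eq:F},
\[
 f_k^*=\binom{15}{k+1}+50\binom{8}{k-6}+50\binom{7}{k-7},
\]
so $(f_7^*,f_8^*,f_9^*)=(6885,\,6755,\,6853)$.

For $d\le13$ unimodality is \cite[Theorem 5]{bdhv}. For the larger dimensions we vary the example. If $d=2j-1\ge15$, take $p$ with $j-1$ entries $-1$, $j-1$ entries $1$ and last entry $M+1$. The same count gives the $h^*$-polynomial $1+Mz^j$. If $d=2j\ge16$, take $j$ entries $-1$, $j-1$ entries $1$ and last entry $2M+1$, which gives $1+Mz^j+Mz^{j+1}$. In both cases $f^*_{j+1}-f^*_j=Mx_1-y_1$ and $f^*_{j+2}-f^*_{j+1}=Mx_2-y_2$, where
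\[
 y_i=\binom{d+1}{j+i}-\binom{d+1}{j+i+1},\qquad x_i=\begin{cases}b_i(j)&\text{if $d$ is odd,}\\ b_i(j+1)+b_{i-1}(j)&\text{if $d$ is even,}\end{cases}
\]
and $b_i(j):=\binom j{i+1}-\binom ji$. These numbers are positive, and
\[
 \frac{y_2/x_2}{y_1/x_1}\ =\ \frac{5(j-3)}{(j+3)(j-5)}\quad\text{($d$ odd)},\qquad
 \frac{y_2/x_2}{y_1/x_1}\ =\ \frac{6(j^2+j-4)}{(j+3)(j^2-13)}\quad\text{($d$ even)}.
\]
For $j\ge8$ both ratios are below $\frac45$, and $y_1/x_1>5$. So some integer $M$ lies strictly between $y_2/x_2$ and $y_1/x_1$, and then $f_j^*>f_{j+1}^*<f_{j+2}^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gp}, assuming Theorem~\ref{thm:step}]
By \cite[Theorem 5]{bdhv} we may assume $d\ge14$. If $k<\frac d2$, then $\binom{d-j}{d-k}\le\binom{d-j}{d-k-1}$ for all $j$, so $F_k\le F_{k+1}$ by \eqref{eq:F}. Let $p$ be the first index with $F_p>F_{p+1}$. Then $p\ge \frac d2$, and Theorem~\ref{thm:step} gives $F_p>F_{p+1}>\dots>F_{d+1}$ by induction. Hence $f_k^*-f^*_{k-1}=F_{k+1}-F_{k-1}$ is nonnegative for $k<p$ and negative for $k>p$.
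\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polymatroid}]
After deleting the coordinates that vanish identically, the polymatroid contains $0,e_1,\dots,e_d$. Extend $\rho$ to $E$ by putting $\rho(S):=0$ whenever $0\in S$. The extension is submodular because the original function is nondecreasing. The map $x\mapsto(-x_1-\dots-x_d,\,x)$ identifies the polymatroid with $P(\rho)$ and preserves the Ehrhart polynomial. Since $P(\rho)\supseteq\Delta-e_0$, Theorem~\ref{thm:gp} applies.
\end{proof}

We now turn to the variance inequality. Let $w$ be a nonnegative function on the vectors $a\in\Z_{\ge0}^I$ with coordinate sum $|a|=\delta$. We call $w$ \emph{Lorentzian} if $\sum_a w(a)x^a/a!$ is a Lorentzian polynomial in the sense of Br\"and\'en and Huh. We use the following facts from \cite[Section 2]{bh}.
\begin{itemize}
\item Lorentzian polynomials are closed under limits, partial derivatives, and linear substitutions with nonnegative coefficients.
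\item If $w$ is Lorentzian, its support is M-convex. In particular, the support is connected under the moves $a\mapsto a-e_i+e_j$.
\item If $w$ is Lorentzian and $|p|=\delta-2$, the matrix $\bigl(w(p+e_i+e_j)\bigr)_{i,j}$ has at most one positive eigenvalue.
\end{itemize}

The next proof follows the Bochner method, which was adapted to particle systems in~\cite{bcdp}. Chen and Wang~\cite{chenwang} recently used it for ultra-log-concave distributions. Our distribution has weights $w(a)$, without the factor $1/a!$, and the whole estimate comes from the boundary of the orthant.

\begin{lemma}\label{lem:variance}
Let $w\ne0$ be Lorentzian with $\delta\ge1$, and let $X$ be a random vector with $\Pr(X=a)$ proportional to $w(a)$. For all real numbers $\lambda_i$,
\[
 \Var\Bigl(\sum_{i:\,X_i\ge1}\lambda_i\Bigr)\ \le\ \sum_i\lambda_i^2\,\Pr(X_i=1).
\]
\end{lemma}

\begin{proof}
Assume $\sum w=1$. The letters $a,b,p$ denote nonnegative vectors with sums $\delta,\delta-1,\delta-2$, and terms of weight zero are omitted. For a function $\psi$ on the support of $w$, put
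\[
 \bar\psi(b)=\frac{\sum_iw(b+e_i)\psi(b+e_i)}{\sum_iw(b+e_i)},\qquad
 v_\psi(b,i)=\psi(b+e_i)-\bar\psi(b),
\]
and $L\psi(a)=\sum_{i:\,a_i\ge1}v_\psi(a-e_i,i)$. Since $\sum_iw(b+e_i)v_\psi(b,i)=0$ for every $b$,
\[
 \sum_aw(a)\chi(a)L\psi(a)\ =\ \sum_{b,i}w(b+e_i)\,v_\psi(b,i)\,v_\chi(b,i).
\]
Thus $L$ is self-adjoint, and by connectedness of the support its kernel consists of the constants. Let $\varphi(a)=\sum_{i:\,a_i\ge1}\lambda_i$, and define $\varphi(b)$ in the same way. Choose $\psi$ with $L\psi=\varphi-\mathbb E\varphi$, and write $v=v_\psi$. By the Cauchy--Schwarz inequality,
\begin{align*}
 \Var\varphi\ &=\ \sum_{b,i}w(b+e_i)\,v(b,i)\bigl(\varphi(b+e_i)-\varphi(b)\bigr)\\
 &=\ \sum_{b,i:\ b_i=0}w(b+e_i)\,v(b,i)\,\lambda_i\ \le\ \Bigl(S\sum_i\lambda_i^2\Pr(X_i=1)\Bigr)^{1/2},
\end{align*}
where $S:=\sum_{b,i:\ b_i=0}w(b+e_i)v(b,i)^2$. It remains to show that $S\le\Var\varphi$.

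Expand $\Var\varphi=\sum_aw(a)(L\psi(a))^2$ as a sum over triples $(a,i,j)$. The terms with $i=j$ and $a_i=1$ add up to $S$. In all other terms $p=a-e_i-e_j$ is nonnegative. Hence $\Var\varphi=S+\sum_pT_p$, where
\[
 T_p=\sum_{i,j}H_{ij}(\Psi_{ij}-u_i)(\Psi_{ij}-u_j)
\]
with $H_{ij}=w(p+e_i+e_j)$, $\Psi_{ij}=\psi(p+e_i+e_j)$ and $u_i=\bar\psi(p+e_i)$. Fix $p$ with $H\neq0$. Subtracting one constant from all $\Psi_{ij}$ and $u_i$ does not change $T_p$, so we may assume $u^{\mathsf T}H\mathbf 1=0$. As $\mathbf 1^{\mathsf T}H\mathbf 1>0$ and $H$ has only one positive eigenvalue, $u^{\mathsf T}Hu\le0$. Using $\sum_jH_{ij}(\Psi_{ij}-u_i)=0$, we get
\[
 T_p\ =\ \sum_{i,j}H_{ij}(\Psi_{ij}-u_i-u_j)^2-u^{\mathsf T}Hu\ \ge\ 0 .\qedhere
\]
\end{proof}

Next we recall the equivariant Chow ring of the permutohedral variety, in the elementary form of \cite[Section 2]{best}. Let $\sigma=(\sigma_0,\dots,\sigma_d)$ run over the orderings of $E$. A \emph{class} is a family $\Gamma=(\Gamma_\sigma)$ of polynomials in variables $t_i$, $i\in E$, such that $t_i-t_j$ divides $\Gamma_\sigma-\Gamma_\tau$ whenever $\tau$ arises from $\sigma$ by swapping adjacent entries $i,j$. Put
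\[
 \int\Gamma\ :=\ \sum_\sigma\frac{\Gamma_\sigma}{\pi_\sigma},\qquad \pi_\sigma:=\prod_{i=1}^d(t_{\sigma_{i-1}}-t_{\sigma_i}).
\]
The poles cancel, so $\int\Gamma$ is a polynomial. For homogeneous $\Gamma$ it is therefore $0$ in degrees below $d$ and a number in degree $d$.

For $P=P(\rho)$, let $v_\sigma$ be the vertex with $v_\sigma(\{\sigma_0,\dots,\sigma_i\})=\rho(\{\sigma_0,\dots,\sigma_i\})$ for all $i$. Define classes $c_a(P)$ of degree $a$ by
\[
 \sum_{a\ge0}c_a(P)_\sigma\,z^a\ =\ \prod_{i\in E}(1+zt_i)^{(v_\sigma)_i}.
\]
For the base polytope of a matroid $M$ these are the Chern classes $c_a(\mathcal S_M^\vee)$ of~\cite{best}. A lattice translation of $P$ multiplies the series by a factor independent of $\sigma$. It therefore does not change the integral of a product of such classes of total degree $d$. With $\alpha_\sigma:=-t_{\sigma_d}$ and $\beta_\sigma:=t_{\sigma_0}$ we have
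\[
 c_a(-\Delta)=\alpha^a,\qquad c_1(\Delta)=\beta,\qquad c_a(\Delta)=0\quad(a\ge2).
\]

\begin{lemma}\label{lem:lorentzian}
For lattice generalized permutohedra $P_1,\dots,P_N\subset\R^E$, the function $a\mapsto\int c_{a_1}(P_1)\cdots c_{a_N}(P_N)$ on $\{|a|=d\}$ is nonnegative and Lorentzian.
\end{lemma}

\begin{proof}
For matroid base polytopes this is contained in \cite[Theorem 9.13]{best}. We reduce to that case.

Let $Q=\conv\{e_p,e_q\}$ and let $\Gamma$ have degree $d-1$. Then $\int\Gamma c_1(Q)=\int\Gamma\,(c_1(Q)-t_q)$. The last factor equals $t_p-t_q$ if $p$ precedes $q$ in $\sigma$, and $0$ otherwise. The integral is a constant, so we may set $t_p=t_q$. Only the orderings in which $p$ immediately precedes $q$ survive, and they give an integral over the ground set in which $p$ and $q$ are merged. In it each factor $c_a(P(\rho))$ of $\Gamma$ becomes $c_a(P(\rho'))$, where $\rho'$ is the restriction of $\rho$ to the sets containing both or neither of $p,q$.

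Translate the $P_i=P(\rho_i)$ into a cube $[0,L]^E$ with $L\ge1$, and write $[L]=\{1,\dots,L\}$. By Helgason's construction~\cite{helgason}, there are matroids $M_i$ on $E\times[L]$ in which $S\times[L]$ has rank $\rho_i(S)$ for all $S\subseteq E$. Let $Q_1,Q_2,\dots$ be the segments that join the unit vectors of $(e,1)$ and $(e,l)$, for $e\in E$ and $2\le l\le L$. These are base polytopes of matroids of rank one. Merging repeatedly gives
\[
 \int_E\ \prod_i c_{a_i}(P_i)\ =\ \int_{E\times[L]}\ \prod_ic_{a_i}(\mathcal S^\vee_{M_i})\prod_lc_1(Q_l).
\]
So our polynomial arises from the one for the $M_i$ and $Q_l$ by differentiating once in the variable of each $Q_l$ and then setting these variables to zero.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $P=P(\rho)$ contains $u+\varepsilon\Delta$ with $\varepsilon>0$. Let $\Gamma$ be a product of classes $c_a(Q)$ of lattice generalized permutohedra $Q$, of total degree $d-1$. Then $\varepsilon\int\Gamma\beta\le\int\Gamma c_1(P)$.
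\end{lemma}

\begin{proof}
For $S\neq\emptyset$ put $\gamma(S)=\rho(S)-u(S)-\varepsilon$. Then $\gamma(S)\ge0$ and $\gamma(E)=0$. Summation by parts gives
\[
 \Bigl(c_1(P)-\varepsilon\beta-\sum_iu_it_i\Bigr)_\sigma\ =\ \sum_{i=1}^{d}\gamma(\{\sigma_0,\dots,\sigma_{i-1}\})\,(t_{\sigma_{i-1}}-t_{\sigma_i}).
\]
Therefore
\[
 \int\Gamma\,(c_1(P)-\varepsilon\beta)\ =\ \sum_{\emptyset\ne S\ne E}\gamma(S)\sum_{\sigma',\sigma''}\frac{\Gamma_{\sigma'\sigma''}}{\pi_{\sigma'}\pi_{\sigma''}},
\]
where $\sigma'$ orders $S$ and $\sigma''$ orders $E\setminus S$. The face of $Q$ that maximizes $x(S)$ is a product $Q'\times Q''$ of lattice generalized permutohedra, and $c_a(Q)_{\sigma'\sigma''}=\sum_bc_b(Q')_{\sigma'}\,c_{a-b}(Q'')_{\sigma''}$. So the inner sum is a sum of products of an integral over $S$ and an integral over $E\setminus S$. Such a product vanishes unless the two degrees are $|S|-1$ and $|E\setminus S|-1$, and then it is nonnegative by Lemma~\ref{lem:lorentzian}.
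\end{proof}

From now on fix a $d$-dimensional lattice generalized permutohedron $P\subset\R^E$ and write $c_a=c_a(P)$. For $a=(a_0,a_1,\dots,a_k)$ with $|a|=d-j$, put
\[
 w_j(a)\ :=\ \int\beta^j\alpha^{a_0}c_{a_1}\cdots c_{a_k}\ \ge\ 0 .
\]
Let $C_k(\delta)$ be the set of such vectors with $a_0\ge0$, $a_1,\dots,a_k\ge1$ and $|a|=\delta$. The next lemma is a form of the Riemann--Roch formula in \cite[Theorem D]{best}. We include the argument to fix conventions.

\begin{lemma}\label{lem:count}
$F_k=\sum_{a\in C_k(d)}w_0(a)$.
\end{lemma}

\begin{proof}
The braid fan is unimodular and refines the normal fan of $P$. Brion's formula~\cite{brion} for this fan reads
\[
 \sum_{x\in nP\cap\Z^E}T^x\ =\ \sum_\sigma\frac{T^{nv_\sigma}}{\prod_{i=1}^d(1-T_{\sigma_i}/T_{\sigma_{i-1}})}.
\]
Substitute $T_i=1+t_i$. The right side becomes $\prod_i(1+t_i)\cdot\int(1+c_1+c_2+\cdots)^n(1-\alpha)^{-1}$. Comparing constant terms shows that $\ehr_P(n)$ is the integral of the degree $d$ part of
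\[
 \sum_k\binom nk(c_1+c_2+\cdots)^k(1+\alpha+\alpha^2+\cdots).\qedhere
\]
\end{proof}

The following identity compares appending a part equal to $1$ with raising an existing part.

\begin{lemma}\label{lem:identity}
If $a=(a_0,\dots,a_k)$ and $|a|=d-1-j$, then
\[
 k\,w_j(a_0,\dots,a_k,1)+(j+1)\,w_{j+1}(a)\ =\ \sum_{i=0}^k(a_i+1)\,w_j(a+e_i).
\]
\end{lemma}

\begin{proof}
Consider the derivation $D=\sum_it_i^2\,\partial/\partial t_i$. It satisfies
\[
 D\beta=\beta^2,\qquad D\alpha=-\alpha^2,\qquad \frac{D\pi_\sigma}{\pi_\sigma}=2\sum_it_i+\alpha_\sigma-\beta_\sigma .
\]
For $c(z)=\sum_ac_az^a$, the identity $\frac{zt^2}{1+zt}=t-\frac t{1+zt}$ gives $Dc(z)=c_1c(z)-c'(z)$. In other words,
\[
 Dc_a\ =\ c_1c_a-(a+1)c_{a+1}.
\]
The class $\Gamma=\beta^j\alpha^{a_0}c_{a_1}\cdots c_{a_k}$ has degree $d-1$, so $\sum_\sigma\Gamma_\sigma/\pi_\sigma=0$. Applying $D$ to this equation yields $\int D\Gamma=\int\Gamma\,(\alpha-\beta)$. By the Leibniz rule, this says
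\begin{multline*}
 j\,w_{j+1}(a)-a_0\,w_j(a+e_0)+k\,w_j(a_0,\dots,a_k,1)-\sum_{i=1}^k(a_i+1)\,w_j(a+e_i)\\
 =\ w_j(a+e_0)-w_{j+1}(a),
\end{multline*}
which is the claim.
\end{proof}

We now translate these lemmas into statements about moments. Let $m_1(a)$ and $m_2(a)$ be the numbers of indices $i\ge1$ with $a_i=1$ and $a_i=2$, respectively. For $1\le k\le d$ and a function $g$, write
\[
 \langle g\rangle_{k,j}\ :=\ \frac1{F_k}\sum_{a\in C_k(d-j)}w_j(a)\,g(a).
\]
By Lemma~\ref{lem:count}, $\langle\,\cdot\,\rangle_{k,0}$ is an expectation. Define
\begin{align*}
 \nu_k&=\langle m_1\rangle_{k,0},& V_k&=\langle(m_1-\nu_k)^2\rangle_{k,0},& \mu_k&=\langle m_2\rangle_{k,0},\\
 A_k&=\langle1\rangle_{k,1},& \kappa_k&=\langle m_1-\nu_k\rangle_{k,1},& B_k&=\langle1\rangle_{k,2},
\end{align*}
and, for $k<d$,
\begin{equation}\label{eq:s}
 s_k\ :=\ \frac k{k+1}\cdot\frac{F_{k+1}}{F_k}\,\nu_{k+1}.
\end{equation}
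All these numbers except possibly $\kappa_k$ are nonnegative. On $C_k(d)$ we have $2k-d\le m_1\le k$ and $m_1+2m_2\le d$. Hence
\begin{equation}\label{eq:trivial}
 2k-d\ \le\ \nu_k\ \le\ k,\qquad \mu_k\ \le\ \tfrac12(d-\nu_k).
\end{equation}

\begin{lemma}\label{lem:moments}
For $\frac d2\le k\le d-1$ we have $\nu_{k+1}\ge2$, $s_k>0$, and
\begin{align}
 s_k+\nu_k+A_k\ &=\ d,\label{eq:W1}\\
 \nu_{k+1}-\nu_k\ &=\ 1-\frac{V_{k+1}}{\nu_{k+1}}+\frac{2\mu_k-V_k-\kappa_k}{s_k},\label{eq:W2}\\
 A_{k+1}-A_k\ &=\ -\frac{\kappa_{k+1}}{\nu_{k+1}}+\frac{A_k^2-A_k-\kappa_k-2B_k}{s_k}.\label{eq:W3}
\end{align}
If $P$ contains a translate of $\varepsilon\Delta$ with $\varepsilon>0$, then also
\begin{equation}\label{eq:A}
 A_k\ \le\ \frac{s_k}{k\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:trivial}. Let $\chi$ be any function on $\Z$. Since $w_j$ is symmetric in the parts other than $a_0$,
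\begin{equation}\label{eq:symmetry}
 \sum_{a\in C_k(d-1-j)}w_j(a_0,\dots,a_k,1)\,\chi(m_1(a))\ =\ \frac{F_{k+1}}{k+1}\,\bigl\langle m_1\,\chi(m_1-1)\bigr\rangle_{k+1,j}.
\end{equation}
Multiply the identity of Lemma~\ref{lem:identity} by $\chi(m_1(a))/F_k$ and sum over $a\in C_k(d-1-j)$. On the right, a vector $b\in C_k(d-j)$ arises from $a=b-e_i$ with coefficient $b_i$, provided that $i=0$ or $b_i\ge2$. These coefficients add up to $d-j-m_1(b)$. Moreover $m_1(a)=m_1(b)$, except when $i\ge1$ and $b_i=2$, in which case $m_1(a)=m_1(b)+1$. Thus
\begin{multline*}
 \frac{s_k}{\nu_{k+1}}\bigl\langle m_1\,\chi(m_1-1)\bigr\rangle_{k+1,j}+(j+1)\bigl\langle\chi(m_1)\bigr\rangle_{k,j+1}\\
 =\ \bigl\langle(d-j-m_1)\chi(m_1)+2m_2\bigl(\chi(m_1+1)-\chi(m_1)\bigr)\bigr\rangle_{k,j}.
\end{multline*}
For $j=0$ and $\chi=1$ this is \eqref{eq:W1}. For $j=0$ and $\chi(x)=x-\nu_k$ it reads
\[
 s_k\Bigl(\nu_{k+1}+\frac{V_{k+1}}{\nu_{k+1}}-1-\nu_k\Bigr)+\kappa_k\ =\ 2\mu_k-V_k,
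\]
which is \eqref{eq:W2}. For $j=1$ and $\chi=1$ it reads
\[
 s_k\Bigl(A_{k+1}+\frac{\kappa_{k+1}}{\nu_{k+1}}\Bigr)+2B_k\ =\ (d-1-\nu_k)A_k-\kappa_k,
\]
which gives \eqref{eq:W3} after substituting \eqref{eq:W1}. Finally, Lemma~\ref{lem:compare} gives $\varepsilon w_1(a)\le w_0(a_0,\dots,a_k,1)$ for $a\in C_k(d-1)$. Summing and using \eqref{eq:symmetry} proves \eqref{eq:A}.
\end{proof}

\begin{lemma}\label{lem:quadratic}
For $1\le k\le d$ and all real $\tau$,
\begin{equation}\label{eq:quadratic}
 \mu_k-V_k+2\tau\kappa_k+\tau^2(A_k^2-B_k)\ \ge\ 0 .
\end{equation}
\end{lemma}

\begin{proof}
For $k=d$ every term is zero, so let $k<d$. We drop the index $k$. Apply Lemma~\ref{lem:lorentzian} to $N$ copies of $\Delta$, one copy of $-\Delta$ and $k$ copies of $P$. Fix $z>0$, replace the variable of each copy of $\Delta$ by $zy/N$, and let $N\to\infty$. As $\binom NjN^{-j}\to1/j!$, the polynomial
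\[
 \sum_{j+|a|=d}z^j\,w_j(a)\,\frac{y^j}{j!}\,\frac{x^a}{a!}
\]
is Lorentzian. Differentiate once in each of $x_1,\dots,x_k$. This shows that $z^jw_j(a)$, for $a\in C_k(d-j)$, is a Lorentzian function of $(j,a_0,a_1-1,\dots,a_k-1)$.

Use Lemma~\ref{lem:variance} with coefficient $\tau/z$ for $j$, coefficient $0$ for $a_0$, and coefficient $1$ for the other coordinates. If $J$ is the indicator of $j\ge1$, we get
\begin{equation}\label{eq:varz}
 \Var\Bigl(k-m_1+\frac\tau zJ\Bigr)\ \le\ \mathbb E\,m_2+\frac{\tau^2}{z^2}\Pr(j=1).
\end{equation}
The total weight is $F_k(1+zA+z^2B+\cdots)$. As $z\to0$, we have $\Var m_1\to V$, $\mathbb E\,m_2\to\mu$, and
\begin{gather*}
 \operatorname{Cov}(m_1,J)=z\kappa+O(z^2),\qquad \Pr(j=1)=zA-z^2A^2+O(z^3),\\
 \Var J=zA+z^2(B-2A^2)+O(z^3).
\end{gather*}
The terms $\tau^2A/z$ on the two sides of \eqref{eq:varz} cancel, and the limit is \eqref{eq:quadratic}.
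\end{proof}

We will use four consequences of \eqref{eq:quadratic}. They come from $\tau=0$, $\tau\to\infty$, $\tau=-\frac12$ and $\tau=-1$:
\begin{equation}\label{eq:four}
\begin{gathered}
 V_k\le\mu_k,\qquad B_k\le A_k^2,\qquad V_k+\kappa_k\le\mu_k+\tfrac14A_k^2,\\
 V_k+2\kappa_k\le\mu_k+A_k^2-B_k .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
The polytope $-P$ is a lattice generalized permutohedron with the same Ehrhart polynomial as $P$. So we may assume that $P$ contains a translate of $\varepsilon\Delta$. Since $d\ge14$, both $\varepsilon^{-2}$ and $\varepsilon^{-1}$ are at most $d/14$. By \eqref{eq:s},
\[
 \frac{F_{k+1}}{F_k}=\Bigl(1+\frac1k\Bigr)\frac{s_k}{\nu_{k+1}},\qquad
 \frac{F_{k+2}}{F_{k+1}}=\Bigl(1+\frac1{k+1}\Bigr)\frac{s_{k+1}}{\nu_{k+2}} .
\]
It therefore suffices to prove that $s_{k+1}<s_k$ and $\nu_{k+2}>\nu_{k+1}$.

We first claim that, for $\frac d2\le l\le d-1$,
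\begin{equation}\label{eq:claim}
 \nu_l\ge\tfrac{13}{28}d\quad\text{and}\quad A_l^2\le\tfrac17s_l\qquad\Longrightarrow\qquad\nu_{l+1}>\nu_l .
\end{equation}
Indeed, \eqref{eq:four} and \eqref{eq:trivial} give $2\mu_l-V_l-\kappa_l\ge-\frac14A_l^2$ and $V_{l+1}\le\frac12(d-\nu_{l+1})$. So \eqref{eq:W2} implies
\[
 \nu_{l+1}+\frac d{2\nu_{l+1}}\ \ge\ \nu_l+\frac32-\frac1{28}.
\]
Suppose that $\nu_{l+1}\le\nu_l$. Since $\nu_l\nu_{l+1}\ge2\nu_l\ge\frac d2$, the left side is then at most $\nu_l+\frac d{2\nu_l}\le\nu_l+\frac{14}{13}$. This contradiction proves \eqref{eq:claim}.

Now we use the hypothesis $F_{k+1}\le F_k$. By \eqref{eq:s} and \eqref{eq:trivial} it gives $s_k\le\nu_{k+1}$ and $s_k\le k$. Together with \eqref{eq:A} and $k\ge \frac d2$, this yields
\begin{equation}\label{eq:small}
 A_k\le\frac1\varepsilon\le\frac d{14},\qquad
 \frac{A_k}{s_k}\le\frac1{k\varepsilon}\le\frac17,\qquad
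 \frac{A_k^2}{s_k}\le\frac1{k\varepsilon^2}\le\frac17 .
\end{equation}
By \eqref{eq:W1} we have $s_k+\nu_k\ge\frac{13}{14}d$, so one of $s_k,\nu_k$ is at least $\frac{13}{28}d$. Using $\nu_{k+1}\ge s_k$ in the first case and \eqref{eq:claim} in the second, we obtain
\begin{equation}\label{eq:nu}
 \nu_{k+1}\ \ge\ \tfrac{13}{28}d .
\end{equation}
Then \eqref{eq:W1} gives $s_{k+1}\le\frac{15}{28}d$, and \eqref{eq:A} gives $A_{k+1}\le\frac{15}{14\varepsilon}$. With \eqref{eq:trivial} and \eqref{eq:nu} it follows that
\begin{equation}\label{eq:next}
 \frac{\mu_{k+1}}{\nu_{k+1}}\le\frac{15}{26},\qquad
 \frac{A_{k+1}^2}{4\nu_{k+1}}\le\Bigl(\frac{15}{14}\Bigr)^2\frac1{26}<\frac1{20}.
\end{equation}

By \eqref{eq:W1}, the difference $s_k-s_{k+1}$ is the sum of the left sides of \eqref{eq:W2} and \eqref{eq:W3}. Applying \eqref{eq:four}, and then \eqref{eq:small} and \eqref{eq:next}, we find
\begin{align*}
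 s_k-s_{k+1}\ &=\ 1-\frac{V_{k+1}+\kappa_{k+1}}{\nu_{k+1}}+\frac{2\mu_k-V_k-2\kappa_k+A_k^2-2B_k-A_k}{s_k}\\
 &\ge\ 1-\frac{\mu_{k+1}}{\nu_{k+1}}-\frac{A_{k+1}^2}{4\nu_{k+1}}-\frac{A_k^2+A_k}{s_k}\\
 &\ge\ 1-\frac{15}{26}-\frac1{20}-\frac27\ >\ 0 .
\end{align*}
In particular $s_{k+1}<k$, so \eqref{eq:A} gives $A_{k+1}^2/s_{k+1}\le1/(k\varepsilon^2)\le\frac17$. By \eqref{eq:nu} we may apply \eqref{eq:claim} with $l=k+1$, and we conclude that $\nu_{k+2}>\nu_{k+1}$.
\end{proof}

It remains to find simplices inside base polytopes.

\begin{proof}[Proof of Corollary~\ref{cor:matroids}]
Let $\rho$ be the rank function, $r=\rho(E)$ and $N=d+1$.

(a) Pendavingh and van der Pol proved that almost all matroids on $N$ elements have rank $\frac N2+O(\sqrt N)$~\cite{pvdp1}, and that in almost all of them only a fraction $o(1)$ of the $r$-subsets fail to be bases~\cite{pvdp2}. Consider such a matroid with $N$ large, and let $\emptyset\ne S\ne E$. For a uniformly random $r$-subset $R$, put $Y=|R\cap S|-r|S|/N$. Its variance is
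\[
 \varsigma^2=\frac{|S|(N-|S|)}{N-1}\cdot\frac rN\Bigl(1-\frac rN\Bigr)\ge\frac15 .
\]
A hypergeometric variable is distributed as a sum of independent Bernoulli variables~\cite{vm}, so $\mathbb EY^4\le3\varsigma^4+\varsigma^2\le8\varsigma^4$. H\"older's inequality gives $\mathbb E\max(Y,0)=\frac12\mathbb E|Y|\ge\varsigma/\sqrt{32}$. The Paley--Zygmund inequality then gives $\Pr(Y\ge\frac1{26})\ge\frac1{128}$. Some basis therefore has $Y\ge\frac1{26}$, so $\rho(S)\ge r|S|/N+\frac1{26}$. Thus $P(\rho)$ contains $\frac{r-\varepsilon}N\mathbf 1+\varepsilon\Delta$ with $\varepsilon=\frac1{26}$.

For the other parts we use the Dilworth truncation theorem \cite[Chapter 48]{schrijver}. It says that the maximum of $u(E)$, subject to $u(S)\le\rho(S)-\varepsilon$ for all $S\ne\emptyset$, equals the minimum of $\sum_i(\rho(S_i)-\varepsilon)$ over all partitions of $E$ into nonempty parts $S_1,\dots,S_p$. Hence $P(\rho)$ contains a translate of $\varepsilon\Delta$ as soon as every partition with $p\ge2$ satisfies
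\begin{equation}\label{eq:partition}
 \eta\ :=\ \sum_{i=1}^p\rho(S_i)-\rho(E)\ \ge\ \varepsilon\,(p-1).
\end{equation}
For a connected matroid we always have $\eta\ge1$.

(b) We verify \eqref{eq:partition} with $\varepsilon=\frac15$, which suffices because $d\ge350$. Splitting a part into its connected components preserves $\eta$, so assume that each part is a connected subgraph. If the vertex $v$ lies in $n_v$ parts, then $\eta=\sum_v(n_v-1)-(p-1)$. Call $v$ \emph{shared} if $n_v\ge2$.

Suppose that some part with at least two edges has at most two shared vertices. By $3$-connectivity it contains all vertices, and so it contains all edges but one. Then $p=2$, and \eqref{eq:partition} holds.

Otherwise, let each shared vertex distribute the amount $n_v-1$ among its parts, giving at least $\frac35$ to each part that is a single edge and at least $\frac25$ to each other part. This is possible for $n_v\ge3$ by dividing equally. It is possible for $n_v=2$ because $v$ has degree at least $3$, so at most one of its two parts is a single edge. Every part receives at least $\frac65$, whence $\eta\ge\frac p5+1$.

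(c) Here $\eta\ge\max\{1,p-r\}\ge(p-1)/r$, so \eqref{eq:partition} holds with $\varepsilon=1/r$. This proves the statement on the rank. The one on the corank follows because the dual matroid has base polytope $\mathbf 1-P(\rho)$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:polymatroid} covers all independence polytopes, but Theorem~\ref{thm:gp} does not cover all base polytopes. By \eqref{eq:partition}, every $d$-dimensional lattice generalized permutohedron in $\R^E$ contains a translate of $\frac1d\Delta$. Our proof needs a factor of order $d^{-1/2}$, in order to control the term $A_k^2/s_k$. We expect that the hypothesis can be dropped.

It is also natural to ask whether the whole $f^*$-vector of an integer polymatroid is log-concave. The estimate for $s_k-s_{k+1}$ relies on parts equal to $1$ being more frequent than parts equal to $2$. This can fail for small $k$, so that range seems to require another idea.

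Finally, our results do not decide the conjecture of De Loera, Haws and K\"oppe on $h^*$-vectors. Lemmas~\ref{lem:identity} and~\ref{lem:quadratic} hold for every $d$-dimensional lattice generalized permutohedron in $\R^E$, and we would like to know which inequalities they impose on $h^*$.

\end{document}
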